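\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\neb}{\hat{\bnu}_{n,p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{{\parallel}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Minimax convergence rate for estimating the Wasserstein barycenter of sampled random measures in dimension two and higher}
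\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ independent copies of a random probability measure on $[0,1]^d$, $d\ge2$, each of which is observed through $p$ iid points. The only assumption is an upper bound on the densities. We show that the minimax risk for estimating the population Wasserstein barycenter, in squared Wasserstein distance, is of order $n^{-1/2}+p^{-1/\max(d,4)}$, up to logarithmic factors in the second term. This rate is attained by the barycenter of the empirical measures. The main contribution is the lower bound in $p$. It is the square root of the rate at which the individual measures can be estimated, and increasing $n$ can lower it only by a power of $\log n$. For $d\ge4$ the same loss occurs for the midpoint of two fixed measures. In every dimension, smoothness of the densities alone cannot improve on the exponent $1/4$.
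\end{abstract}

\section{Introduction}

Many data sets consist of several point clouds, one for each subject or experimental unit, and a basic task is to estimate an average of the distributions behind them. We study this task in the two-stage model of Bigot, Gouet, Klein and L\'opez \cite{BGKL16}. Independent copies $\bnu_1,\dots,\bnu_n$ of a random probability measure $\bnu$ are drawn but not observed. The data are $p$ iid points from each $\bnu_i$, and the target is the population Wasserstein barycenter
\[
\nu_0=\argmin_{\mu}\E\big[W_2^2(\bnu,\mu)\big].
\]

On the real line, $\nu_0$ is obtained by averaging quantile functions. Using this formula, \cite{BGKL16} shows that the barycenter of the empirical measures has squared risk $O(1/n+1/p)$ under an integrability condition on $\nu_0$, and that the term $1/n$ cannot be improved. That paper ends with two questions. The first asks for a minimax lower bound depending on $p$ in the sparse case, where $p$ is small compared with $n$. The second asks what happens in $\R^d$, where no formula is available. We determine the minimax rate, including its dependence on $p$, in every dimension $d\ge2$, up to logarithmic factors.

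\subsection{Main contributions}

Over the class of random measures on $[0,1]^d$ with density bounded by a constant $M>1$, we prove that
\begin{equation}\label{eq:main}
\inf_{\hat\bnu}\ \sup_{\bnu}\ \E\big[W_2^2(\hat\bnu,\nu_0)\big]\ \approx\ \frac1{\sqrt n}+\frac1{p^{1/\max(d,4)}},
\end{equation}
where $\approx$ hides constants and, in the second term only, powers of $\log(2np)$. The same rate holds for $W_q^q$, for every $q\ge1$. Nothing is assumed about the barycenter or the optimal transport maps. The upper bound is short, and most of the paper concerns the lower bound in $p$, which has three consequences.

First, the barycenter is much harder to estimate than the measures that it averages. Each $\bnu_i$ is estimated by its empirical measure with squared risk $O(p^{-2/\max(d,4)})$, up to a logarithm when $d=4$ \cite{FG15}. The second term in \eqref{eq:main} is the square root of this quantity. For $d\ge4$, the loss is already present for the midpoint of the geodesic between two fixed measures, whose minimax rate in $W_2$ is $p^{-1/(2d)}$ up to logarithms.

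Second, no bias correction can improve the exponent by pooling the units, as long as $\log n=p^{o(1)}$. The boundary between the sparse and dense cases is at $p\approx n^{\max(d,4)/2}$.

Third, smoothing does not help in dimensions $2$, $3$ and $4$. The lower bound $p^{-1/4}$ persists, up to logarithms, for densities with any fixed number of bounded derivatives.

\subsection{Related work in the literature}

Wasserstein barycenters were introduced in \cite{AC11}. When the $\bnu_i$ are observed exactly, the rate $1/n$ for the squared risk is obtained in \cite{LPRS23}, following \cite{ALP20}, provided that the optimal maps from $\nu_0$ are bi-Lipschitz with constants close to each other.

The closest work to ours is that of Carlier, Delalande and M\'erigot \cite{CDM24}, whose conditions bear only on the input measures and hold, for instance, for densities bounded above and below on a convex set. They prove $\E[W_2]\lesssim n^{-1/30}$ for exactly observed measures. For finitely many sampled measures they prove $\E[W_2^2]\lesssim p^{-1/(3\max(d,4))}$, with a logarithm when $d=4$. Li, Zhu and Chen \cite{LZC26} obtain the rate $p^{-(2+2s)/(d+2s)}$, $d\ge3$, for $s$-smooth densities that are bounded below and have strongly convex transport potentials, and they also treat two-stage sampling. Theorem \ref{theo:smooth} shows that such rates cannot follow from smoothness alone. Bounds for discrete barycenters are given in \cite{HMZ22,PPC25}. On the line, Peng, Stijven, Wang and Gilbert \cite{PSWG26} show that $\nu_0$ is not identifiable for bounded $p$, and relate the problem to binomial mixtures. We know of no published minimax lower bound in dimension $d\ge2$ that matches an upper bound for this model.

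Several of our tools are borrowed. The leave-one-out argument in the upper bound comes from \cite{SSSS10} and was applied to barycenters in \cite{CDM24}. The control of empirical transport costs by the entropy of convex functions comes from \cite{CRL20}. Lemma \ref{lem:convex} is in the spirit of the quantitative duality estimates of \cite{Car23,DM23,Mer26}. Moment matching is a classical route to lower bounds \cite{LNS99,CL11}, and was used for Wasserstein distances in \cite{NR22}. Gaps in the supports are a known source of instability in optimal transport \cite{CDM24,Let26}. Finally, the doubling of masses by three families of constraints is reminiscent of the universality of three-way transportation problems \cite{DO06}.

\subsection{Organization of the paper}

Section \ref{sec:model} describes the model and the estimator. The rates are stated in Section \ref{sec:rates}. Section \ref{sec:construction} presents the random measures used in the lower bounds, and Section \ref{sec:conclusion} lists some open questions. All proofs are in the Appendix. Random measures are written in bold. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$, $M$ and $q$.

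\section{Wasserstein barycenters in a two-stage sampling model}\label{sec:model}

\subsection{Barycenters in the Wasserstein space}

Let $d\ge2$ and $\Omega=[0,1]^d$. We write $\PP(\Omega)$ for the set of probability measures on $\Omega$, and $\PP_M$ for those with a density bounded by $M$, where $M>1$ is fixed. For $q\ge1$, $W_q^q(\mu,\mu')$ is the minimum of $\int|x-y|^q$ over the couplings of $\mu$ and $\mu'$. Since $\Omega$ has diameter $\sqrt d$,
\begin{equation}\label{eq:WqW1}
W_q^q\le d^{(q-1)/2}\,W_1 .
\end{equation}
Put $\Phi_\nu(\mu)=\frac12W_2^2(\nu,\mu)$. A barycenter of a random measure $\bnu$ is a minimizer over $\PP(\Omega)$ of $\Phi=\E[\Phi_{\bnu}]$.

\begin{prop}\label{prop:growth}
If $\bnu\in\PP_M$ almost surely, then $\bnu$ has a unique barycenter $\nu_0$, and
\[
\Phi(\mu)-\Phi(\nu_0)\ge\frac{W_1^2(\mu,\nu_0)}{8d^2M}\qquad\text{for all }\mu\in\PP(\Omega).
\]
\end{prop}

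\subsection{The sampling model}

\begin{hyp}\label{A1}
The random measure $\bnu$ belongs to $\PP_M$ almost surely. The class of such random measures is denoted by $\DD_M$.
\end{hyp}

\begin{hyp}\label{A2}
The measures $\bnu_1,\dots,\bnu_n$ are independent copies of $\bnu$. Given these measures, the observations $X_{i,j}$, $1\le i\le n$, $1\le j\le p_i$, are independent, and $X_{i,j}$ has law $\bnu_i$.
\end{hyp}

\subsection{Non-smoothed empirical barycenter}

Let $\tilde\bnu_i=p_i^{-1}\sum_j\delta_{X_{i,j}}$. The non-smoothed empirical barycenter is any measurable choice of
\[
\neb\in\argmin_{\mu\in\PP(\Omega)}\frac1n\sum_{i=1}^nW_2^2(\tilde\bnu_i,\mu).
\]
It involves no tuning parameter. We write $\bnu_n^\oplus$ for the barycenter of the unobserved measures $\bnu_1,\dots,\bnu_n$, with equal weights.

\section{Convergence rate for estimators of the population barycenter}\label{sec:rates}

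\subsection{The non-smoothed empirical barycenter}

Set $\varepsilon_p=p^{-1/\max(d,4)}$ if $d\ne4$, and $\varepsilon_p=p^{-1/4}\sqrt{\log(2p)}$ if $d=4$.

\begin{theo}\label{theo:upper}
Under Assumptions \ref{A1} and \ref{A2},
\[
\E\big[W_1^2(\bnu_n^\oplus,\nu_0)\big]\le\frac Cn,\qquad
\E\big[W_1^2(\neb,\bnu_n^\oplus)\,\big|\,\bnu_1,\dots,\bnu_n\big]\le\frac Cn\sum_{i=1}^n\varepsilon_{p_i}^2 .
\]
In particular, if $p_1=\dots=p_n=p$, then $\E[W_q^q(\neb,\nu_0)]\le C(n^{-1/2}+\varepsilon_p)$ for every $q\ge1$.
\end{theo}

\subsection{A lower bound on the minimax risk}

From now on all samples have size $p$. Define
\[
\RR_q(n,p)=\inf_{\hat\bnu}\ \sup_{\bnu\in\DD_M}\E\big[W_q^q(\hat\bnu,\nu_0)\big],
\]
where the infimum is over all measurable functions of the data. Our main result is the following.

\begin{theo}\label{theo:lower}
Let $d\ge2$, $M>1$ and $q\ge1$. Put $\kappa=2$ if $d\ge4$, and $\kappa=d+q+3$ if $d\le3$. For all $n,p\ge1$,
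\[
c\left(\frac1{\sqrt n}+\frac{p^{-1/\max(d,4)}}{\log^\kappa(2np)}\right)\le\RR_q(n,p)\le C\left(\frac1{\sqrt n}+\varepsilon_p\right).
\]
Moreover, $\RR_q(n,p)\ge c\,p^{-2}$ for every $n$.
\end{theo}

\begin{rem}
The passage from $W_1$ to $W_2^2$ through \eqref{eq:WqW1} is sharp only when mass has to travel a distance of order one. Theorem \ref{theo:lower} says that this does happen for barycenters. In dimension $d\ge4$, unobservable features of the $\bnu_i$ at scale $p^{-1/d}$ decide on which side of a macroscopic gap the barycenter puts a mass of about $p^{-1/d}$.
\end{rem}

\subsection{The case of a fixed number of measures}

Suppose that $\nu_1,\dots,\nu_k\in\PP_M$ are deterministic and that each is observed through $p$ iid points. Let $\RR_q^{(k)}(p)$ be the minimax $W_q^q$-risk for estimating their barycenter with equal weights. For $k=2$ this barycenter is the midpoint of the Wasserstein geodesic from $\nu_1$ to $\nu_2$.

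\begin{theo}\label{theo:fixed}
Let $d\ge2$, $M>1$ and $q\ge1$. For all $k$ and $p$, we have $\RR_q^{(k)}(p)\le C\varepsilon_p$, and
\[
\RR_q^{(2)}(p)\ge\frac{c\,p^{-1/d}}{\log^2(2p)},\qquad
\RR_q^{(6)}(p)\ge\frac{c\,p^{-1/4}}{\log^{d+q+3}(2p)} .
\]
\end{theo}

\subsection{The case of smooth densities}

For an integer $s\ge1$, let $\DD_M^s\subset\DD_M$ consist of the random measures whose density, extended by zero, is of class $C^s$ on $\R^d$ with all derivatives of order at most $s$ bounded by $M$.

\begin{theo}\label{theo:smooth}
Let $d\ge2$, $q\ge1$ and $s\ge1$. There exist $M,c,\kappa>0$, depending only on $d,q,s$, such that for all $n,p\ge1$,
\[
\inf_{\hat\bnu}\ \sup_{\bnu\in\DD_M^s}\E\big[W_q^q(\hat\bnu,\nu_0)\big]\ge\frac{c\,p^{-1/4}}{\log^\kappa(2np)} .
\]
\end{theo}

Hence, for $d\le4$ and $n\ge\sqrt p$, the non-smoothed barycenter remains optimal over $\DD_M^s$ up to logarithms.

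\section{The least favourable random measures}\label{sec:construction}

We first describe the idea, ignoring logarithms. All our measures are obtained from one measure on a network of tubes, by monotone rearrangements along the tubes. In one bundle of tubes, half of the measures carry a random pattern of scale $h$ and amplitude $\tau$, which depends on a sign. The sign cannot be detected if $ph^d\tau^2\le1$. It nevertheless changes $\Phi$ by $h^2\tau$, so Proposition \ref{prop:growth} leaves room for a mass $h\sqrt\tau$ to move. By itself, the pattern pushes a mass $h\tau$ through the bundle, in a direction given by the sign. A chain of $K$ stages, each of which doubles the displaced mass, supplies the missing factor $2^K\approx\tau^{-1/2}$. The largest value of $h\sqrt\tau$ subject to $h,\tau\le1$ and $ph^d\tau^2\le1$ is $p^{-1/\max(d,4)}$.

The construction depends on integers $H\ge1$, $K\ge0$ and $L\ge10^5$, with $L\equiv1\pmod4$. We put
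\[
h=1/H,\qquad b=h/L,\qquad\tau=4^{-K}/8 .
\]

\subsection{A graph with four partitions}

Let $V=\{-1,0,\dots,2K\}\times\{0,1,2,3\}$, with its nearest-neighbour edges oriented in the direction of increasing coordinates. Define
\[
A_k=\{(2k,1),(2k,2)\}\quad(0\le k\le K),\qquad B_k=\{(2k+1,2)\},\quad C_k=\{(2k+1,1)\}\quad(0\le k<K).
\]
For $K=2$ the picture is
\[
\begin{array}{cccccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&A_0&B_0&A_1&B_1&A_2\\
\cdot&A_0&C_0&A_1&C_1&A_2\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
To each \emph{type} $i\in\{0,1,2,3\}$ we attach a partition of $V$. Its parts are the sets listed below, for $0\le k<K$, together with the complement of their union:
\[
\text{type 0: }A_0,\qquad\text{type 1: }A_k\cup B_k,\qquad\text{type 2: }A_k\cup C_k,\qquad\text{type 3: }B_k\cup C_k\cup A_{k+1}.
\]
Let $e_0$ be the edge from $(-1,1)$ to $(0,1)$. An edge $e\ne e_0$ is \emph{intact} for type $i$ if its ends lie in the same part, and \emph{cut} otherwise. The edge $e_0$ is intact for type $0$ and cut for the other types. Let $E_i$ be the set of edges intact for type $i$. Every part is connected by intact edges. The graph $(V,E_0)$ is connected, and $e_0$ is its only edge between $A_0$ and $V\setminus A_0$.

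Define $\xi:V\to\R$ to be $2^k$ at $(2k,1)$, $-2^k$ on $B_k$ and on $C_k$, and zero elsewhere, except at $(-1,0)$ where its value makes the total sum zero. Writing $\xi(A)$ for the sum over $A$, we have
\begin{equation}\label{eq:xi}
\xi(A_0)=1,\qquad\xi(A_K)=2^K,\qquad\|\xi\|_1\le2^{K+3},
\end{equation}
and $\xi$ sums to zero on each connected component of each graph $(V,E_i)$. Next let
\[
\phi_1=-\sum_{k<K}\frac{\one_{A_k\cup B_k}}{2^{k+1}},\qquad
\phi_2=-\sum_{k<K}\frac{\one_{A_k\cup C_k}}{2^{k+1}},\qquad
\phi_3=\sum_{k<K}\frac{\one_{B_k\cup C_k\cup A_{k+1}}}{2^{k+1}} .
\]
The function $\phi_i$ is constant on the parts of type $i$, and $|\phi_i|\le1/2$. By telescoping,
\begin{equation}\label{eq:phi}
\one_{A_0}+\phi_1+\phi_2+\phi_3=2^{-K}\one_{A_K}.
\end{equation}
In particular, every edge with exactly one end in $A_K$ is cut for at least one type.

\subsection{A network of tubes}

We identify $\Z^2$ with a subset of the first two coordinates of $\R^d$. The \emph{node} of $v\in V$ is the cube $40v+[-\frac12,\frac12]^d$, and its \emph{cell} is $R_v=\{x\in\R^d:(x_1,x_2)\in40v+[-20,20)^2\}$. For an edge $e=(v,w)$, we decompose $x-40v$ into its coordinate $x_\pa\in\R$ along $w-v$ and its remaining coordinates $x_\perp\in\R^{d-1}$.

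Divide $[-\frac12,\frac12]$ into $H$ intervals of length $h$, and let $I$ be the union of their closed middle halves. A \emph{tube} of $e$ is the set where $x_\pa\in[-\frac12,\frac{81}2]$ and $x_\perp$ belongs to a given component of $I^{d-1}$. Let $D$ be the union of all nodes and tubes.

Put $\gamma=(1-1/M)/2$ and $r=\gamma/(160(K+1))$. Let $\Omega'$ be the cube of side $1/r$ with lowest corner $(-60,-20,\dots,-20)$. It contains $D$. The \emph{reservoir} is the part of $\Omega'$ where $x_1\ge-60+2\gamma/r$. It occupies a fraction $1/M$ of $\Omega'$ and is at distance at least $160$ from the cells. Let $\rho$ be the sum of Lebesgue measure on $D$ and of a uniform measure on the reservoir, chosen so that the total mass is $2r^{-d}$.

\subsection{The random measure}

For $|\theta|\le1/8$, consider the probability density on $[0,1]$
\[
f_\theta=f_0\,(1+\theta\chi),\qquad f_0=\tfrac54\one_{[0,2/5]\cup[3/5,1]},\qquad\chi=4\big(\one_{[0,1/5]}-\one_{[4/5,1]}\big).
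\]
Its quantile function $F_\theta^-$ jumps from $2/5$ to $3/5$ at the level $1/2+\theta$, and is $2$-Lipschitz on each side of that level.

A measure $\nu$ is specified by one increasing function $Q:\R\to\R$ for each tube, called its \emph{profile}. We let $T_\nu$ act by $(z_\pa,z_\perp)\mapsto(Q(z_\pa),z_\perp)$ on each tube and as the identity elsewhere, and we set $\nu=(T_\nu)_\#\rho$. To \emph{insert} $f_\theta$ in $[z_0,z_0+\ell]$ means to take $Q(z)=z_0+\ell F_\theta^-((z-z_0)/\ell)$ on this interval. The profiles of a measure of type $i$ are the identity, with two exceptions.
\begin{itemize}
\item In every tube of an edge that is cut for type $i$, we insert $f_0$ in the \emph{gate} $[\frac{39}2,\frac{41}2]$.
\item In every tube of $e_0$, we divide $[10,11]$ into $H$ \emph{blocks} of length $h$, and each block into $L$ \emph{slots} of length $b$. There are $H^d$ blocks in all. Types $1,2,3$ insert $f_0$ in every slot. A measure of type $0$ has a sign $\sigma\in\{-1,1\}$ and, for each block, a shift $k\in\Z/L\Z$. In the $j$-th slot of the block it inserts $f_{\theta_j}$, where
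\[
\theta_j=\sigma\tau\cos\big(2\pi(j+k)/L\big).
\]
\end{itemize}
Since $L\equiv1\pmod4$, in every block
\begin{equation}\label{eq:theta}
\sum_j\theta_j=0,\qquad\sum_j\sgn\theta_j=\sigma,\qquad\min_j|\theta_j|=\tau\sin\frac\pi{2L}\ge\frac\tau L .
\end{equation}

The random measure $\bnu$ has type $0$ with probability $1/2$, and each other type with probability $1/6$. Given type $0$, we allow two kinds of law:
\begin{itemize}
\item[(U)] the shifts are iid uniform and independent of the sign;
\item[(D)] the sign and the shifts are deterministic.
\end{itemize}
In both cases $\bar\sigma$ denotes the mean of the sign. Finally, we map $\Omega'$ onto $\Omega$ by a homothety and multiply all masses by $r^d/2$. The resulting densities are at most $1$ on the network and at most $M$ on the reservoir, so we obtain an element of $\DD_M$.

\subsection{Separation and indistinguishability}

\begin{prop}\label{prop:sep}
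Consider two such random measures, built with the same $H,K,L$, whose mean signs are $\bar\sigma>0$ and $-\bar\sigma$. Their barycenters $\nu_0^+$ and $\nu_0^-$ satisfy
\[
W_q^q(\nu_0^+,\nu_0^-)\ge\frac{c\,\bar\sigma\,h\,2^{-K}}{L^2(K+1)^{d+q+1}} .
\]
\end{prop}

\begin{prop}\label{prop:tv}
Let $P_\pm$ be the law of $p$ observations from a measure of type $0$ with sign $\pm1$ and iid uniform shifts. If $ph^d\le16^K$, then $\TV(P_+,P_-)\le H^d2^{-L}$. If $L>p$, then $P_+=P_-$.
\end{prop}

\section{Conclusion and perspectives}\label{sec:conclusion}

For bounded densities in dimension $d\ge2$, the barycenter of the empirical measures is minimax optimal up to logarithms, in the dense case and in the sparse case. The price of observing only $p$ points per unit is $p^{-1/\max(d,4)}$ in squared Wasserstein distance.

Three questions remain open. We have not determined the exact logarithmic factors. When $n$ is exponentially large in a power of $p$, our bounds no longer have the same exponent, and for $n\to\infty$ they only place the risk between $p^{-2}$ and $\varepsilon_p$. Finally, the supports of our least favourable measures have gaps, and the rate in $W_2$ may be faster for densities that are also bounded below on $\Omega$.

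\appendix
\section{Appendix}

\subsection{Auxiliary results}

For a continuous function $\psi$ on $\Omega$, let $\psi^*(y)=\max_{x\in\Omega}(x\cdot y-\psi(x))$. This is a convex function on $\R^d$ with subgradients in $\Omega$. Kantorovich duality states that
\begin{equation}\label{eq:dual}
\Phi_\nu(\mu)=\max_\psi\left\{\int\Big(\frac{|y|^2}2-\psi^*\Big)d\nu+\int\Big(\frac{|x|^2}2-\psi\Big)d\mu\right\}.
\end{equation}
If $\nu$ has a density and $\psi$ is a maximizer, then $\nabla\psi^*$ pushes $\nu$ onto $\mu$ \cite[Chapters 1 and 2]{Vil03}.

\begin{lem}\label{lem:convex}
For $\nu\in\PP_M$ and $\mu,\mu'\in\PP(\Omega)$,
\[
\Phi_\nu\Big(\frac{\mu+\mu'}2\Big)\le\frac{\Phi_\nu(\mu)+\Phi_\nu(\mu')}2-\frac{W_1^2(\mu,\mu')}{16d^2M}.
\]
\end{lem}

\begin{proof}
Let $\bar\mu=(\mu+\mu')/2$, let $\psi$ be a maximizer in \eqref{eq:dual} for $(\nu,\bar\mu)$, and put $u=\psi^*$. For an optimal coupling $\pi$ of $\mu$ and $\nu$, set
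\[
\Lambda(\mu)=\int\big(u(y)+\psi(x)-x\cdot y\big)\,d\pi(x,y),
\]
and define $\Lambda(\mu')$ likewise. Then $\Lambda(\mu)$ is $\Phi_\nu(\mu)$ minus the expression in braces in \eqref{eq:dual}. That expression is affine in $\mu$, so $\Lambda(\mu)+\Lambda(\mu')=\Phi_\nu(\mu)+\Phi_\nu(\mu')-2\Phi_\nu(\bar\mu)$.

Let $\delta>0$, let $\mathbf e_k$ be a coordinate vector, and put $\Delta u(y)=u(y+\delta\mathbf e_k)+u(y-\delta\mathbf e_k)-2u(y)$. At a point of differentiability, the two numbers $u(y\pm\delta\mathbf e_k)-u(y)\mp\delta\partial_ku(y)$ are nonnegative and sum to $\Delta u(y)$. Since $\psi(x)\ge x\cdot(y\pm\delta\mathbf e_k)-u(y\pm\delta\mathbf e_k)$, we obtain
\[
\delta\,|x_k-\partial_ku(y)|\le u(y)+\psi(x)-x\cdot y+\Delta u(y).
\]
On each line parallel to $\mathbf e_k$, the function $\partial_ku$ is nondecreasing with values in $[0,1]$, so the integral of $\Delta u$ along the line is at most $\delta^2$. Thus $\int|x_k-\partial_ku(y)|\,d\pi\le\Lambda(\mu)/\delta+M\delta$. Optimizing in $\delta$ and summing over $k$ gives
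\[
\tfrac12W_1(\mu,\mu')=W_1(\mu,\bar\mu)\le\int|x-\nabla u(y)|\,d\pi\le2d\sqrt{M\Lambda(\mu)} .
\]
The same bound holds with $\Lambda(\mu')$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:emp}
If $\tilde\bnu$ is the empirical measure of $p$ iid points from $\nu\in\PP(\Omega)$, then $\E\sup_\mu|\Phi_{\tilde\bnu}(\mu)-\Phi_\nu(\mu)|\le C\varepsilon_p^2$.
\end{lem}

\begin{proof}
We follow \cite{CRL20}. Let $\mathcal U$ be the set of convex $\sqrt d$-Lipschitz functions on $\Omega$ that vanish at $0$. By \eqref{eq:dual}, the supremum is at most $2\sup_{u\in\mathcal U}|\int u\,d(\tilde\bnu-\nu)|$. The $\delta$-entropy of $\mathcal U$ in uniform norm is at most $C\delta^{-d/2}$ \cite{Bro76}. Dudley's inequality bounds the expectation by $C\inf_{0<\delta\le1}\big(\delta+p^{-1/2}\int_\delta^2x^{-d/4}dx\big)\le C\varepsilon_p^2$.
\end{proof}

We also use Le Cam's reduction to two priors \cite[Chapter 2]{Tsy09}.

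\begin{lem}\label{lem:lecam}
Suppose that two priors on the model give laws of the data at total variation distance at most $1/2$. Suppose also that $W_q^q\ge\delta$ between every target arising under the first prior and every target arising under the second. Then the minimax $W_q^q$-risk is at least $2^{-q-2}\delta$.
\end{lem}

\begin{proof}
Decide for the first prior when the estimator is at $W_q$-distance less than $\delta^{1/q}/2$ from one of its targets. One of the two error probabilities is at least $1/4$, and an error entails a loss of at least $2^{-q}\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth} and Theorem \ref{theo:upper}}

By gluing couplings, $\Phi_\nu$ is $\sqrt d$-Lipschitz for $W_1$. A minimizer $\nu_0$ of $\Phi$ therefore exists by compactness. Taking expectations in Lemma \ref{lem:convex} with $\mu'=\nu_0$, and using $\Phi((\mu+\nu_0)/2)\ge\Phi(\nu_0)$, proves Proposition \ref{prop:growth}.

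Put $c_0=1/(8d^2M)$ and $\Phi_n=n^{-1}\sum_i\Phi_{\bnu_i}$. Let $\bnu^{\oplus,i}$ be the barycenter obtained when $\bnu_i$ is replaced by an independent copy $\bnu_i'$. Apply Proposition \ref{prop:growth} to the two empirical laws and add the results. All terms but the $i$-th cancel, so
\[
2c_0W_1^2(\bnu_n^\oplus,\bnu^{\oplus,i})\le\frac{2\sqrt d}nW_1(\bnu_n^\oplus,\bnu^{\oplus,i}).
\]
Hence $W_1(\bnu_n^\oplus,\bnu^{\oplus,i})\le\sqrt d/(c_0n)$. Exchanging $\bnu_i$ and $\bnu_i'$ gives
\[
\E[\Phi(\bnu_n^\oplus)]=\E[\Phi_{\bnu_i}(\bnu^{\oplus,i})]\le\E[\Phi_{\bnu_i}(\bnu_n^\oplus)]+\frac d{c_0n}.
\]
We average over $i$ and use $\E[\Phi_n(\bnu_n^\oplus)]\le\E[\Phi_n(\nu_0)]=\Phi(\nu_0)$. Proposition \ref{prop:growth} then yields $\E[W_1^2(\bnu_n^\oplus,\nu_0)]\le d/(c_0^2n)$.

Next, by Proposition \ref{prop:growth} and the definition of $\neb$,
\[
c_0W_1^2(\neb,\bnu_n^\oplus)\le\Phi_n(\neb)-\Phi_n(\bnu_n^\oplus)\le\frac2n\sum_{i=1}^n\sup_\mu|\Phi_{\tilde\bnu_i}(\mu)-\Phi_{\bnu_i}(\mu)| .
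\]
Lemma \ref{lem:emp} gives the second inequality of the theorem. The last one follows from \eqref{eq:WqW1}.\qed

\subsection{Proof of Proposition \ref{prop:sep}}\label{sec:proofsep}

We work in $\Omega'$, before rescaling, with measures of the same total mass as $\rho$. Fix one random measure satisfying (U) or (D), with $\bar\sigma\ne0$. The letter $\nu$ denotes a realization of positive probability, together with its type. Let $\bar T=\E[T_{\bnu}]$, and put
\[
R=\bigcup_{v\in A_K}R_v,\qquad N=\{x:\operatorname{dist}(x,\partial R)\le1/120\}.
\]
We shall show that the barycenter has an excess or a deficit of mass in $R$, according to the sign of $\bar\sigma$. Steps 1--3 bound $\Phi$ from below by duality, and Step 4 constructs a competitor.

\medskip\noindent\textbf{Step 1: potentials along a tube.}
Fix a tube. Let $Q$ be the profile of $\nu$ and $\bar Q$ the mean profile. The function $\bar Q$ is strictly increasing and has finitely many jumps, which include those of $Q$. Let $S$ be the continuous nondecreasing function that satisfies $S(\bar Q(z))=Q(z)$ at the continuity points of $\bar Q$ and is affine on the intervals skipped by $\bar Q$. Set
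\[
G(x)=\int_{-\infty}^x(u-S(u))\,du .
\]
The mean of $S$ over $\bnu$ is the identity, so the mean of $G$ is zero. The integrand vanishes outside $[10,11]$ and the gate. On $[10,11]$ it is bounded by $b$, and it vanishes unless the tube belongs to $e_0$. On the gate it is bounded by $1/2$ and odd about $20$. Hence $|G|\le\frac14+b$ and $|G(\infty)|\le b$, with $G(\infty)=0$ for edges other than $e_0$.

We now compute the increment of $G$ over a block. Write $\langle P,P'\rangle=\int P\,dP'$ for the Stieltjes integral over the block, where $P$ is given the average of its one-sided limits at a jump. With this convention $\langle P,P\rangle=0$ when $P$ vanishes at both ends, and the increment of $G$ is $\langle\bar Q-Q,\bar Q\rangle$.

Let $Q^\circ$ be the common profile of types $1,2,3$ on the block. For type $0$ write $Q=Q^\circ+U$, and let $\bar U$ be the mean of $U$ given type $0$. Then $\bar Q=Q^\circ+\bar U/2$, and the increment for type $0$ is
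\begin{equation}\label{eq:incr}
\tfrac12\langle\bar U,Q^\circ\rangle-\langle U,Q^\circ\rangle-\tfrac12\langle U,\bar U\rangle .
\end{equation}
We have $\langle U,Q^\circ\rangle=b^2\sum_jJ(\theta_j)$, where $J(\theta)=\int_0^1(F_\theta^--F_0^-)\,dF_0^-$ with the same convention. For $\theta\ne0$,
\[
dF_0^-=\tfrac45\,d\alpha+\tfrac15\delta_{1/2},\qquad
\int_0^1(F_\theta^--F_0^-)\,d\alpha=-\tfrac45\theta,\qquad
F_\theta^-(\tfrac12)-\tfrac12=-\tfrac1{10}\sgn\theta-\tfrac45\theta .
\]
Thus $J(\theta)=-\frac45\theta-\frac1{50}\sgn\theta$, and \eqref{eq:theta} gives $\langle U,Q^\circ\rangle=-\sigma b^2/50$.

Under (D), $\langle U,\bar U\rangle=\langle U,U\rangle=0$. Under (U), $\bar U$ is the same in every slot of every block, so $\langle U,\bar U\rangle$ is invariant under cyclic shifts and depends only on $\sigma$. In both cases \eqref{eq:incr} is the same for all the blocks of $\nu$, and its mean given type $0$ is $\bar\sigma b^2/100$. As $G$ has mean zero, the increment for types $1,2,3$ is $-\bar\sigma b^2/100$ in every block.

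This has two consequences. First, the functions $G$ and $G'$ of two tubes of the same edge, for the same $\nu$, agree outside $[10,11]$ and at the ends of the blocks. Therefore
\begin{equation}\label{eq:tubes}
|G-G'|\le2hb\le h^2/32 .
\end{equation}
Second, for $\nu$ of type $0$, the number $a_\nu=G(\infty)$ is the same in all tubes of $e_0$, and its mean given type $0$ is
\begin{equation}\label{eq:abar}
\bar a=\frac{\bar\sigma h}{100L^2}.
\end{equation}

\medskip\noindent\textbf{Step 2: a potential on $\R^d$.}
Define $c_\nu:V\to\R$ by $c_\nu=a_\nu\one_{A_0}$ for type $0$, and $c_\nu=3\bar a\phi_i$ for type $i\ge1$. By \eqref{eq:phi}, $\E[c_{\bnu}]=2^{-K-1}\bar a\,\one_{A_K}$. For an edge $e=(v,w)$, put $\zeta=c_\nu(w)-c_\nu(v)-G(\infty)$. Then $|\zeta|\le4b$, and $\zeta=0$ if $e$ is intact for the type of $\nu$.

The \emph{sleeve} of $e$ is the set where $3<x_\pa<37$ and the other planar coordinate of $x-40v$ lies in $(-3,3)$. The sleeves are disjoint. In the sleeve of $e$, let $G_x$ be the function $G$ of a tube of $e$ nearest to $x$, ties being broken by a fixed order, and set
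\begin{equation}\label{eq:g}
g_\nu(x)=c_\nu(v)+G_x(x_\pa)+\zeta\,\one_{\{x_\pa\ge20\}} .
\end{equation}
Outside the sleeves, set $g_\nu=c_\nu(v)$ on $R_v$ for $v\in V$, and $g_\nu=0$ elsewhere. Then $g_\nu=c_\nu(v)$ whenever $(x_1,x_2)\in40v+[-10,10]^2$, and \eqref{eq:g} holds along the whole of each tube. Moreover,
\[
|g_\nu|\le\tfrac13,\qquad\E[g_{\bnu}]=2^{-K-1}\bar a\,\one_R .
\]
Define
\[
\Gamma_\nu(x,z)=\tfrac12|x-T_\nu z|^2-g_\nu(x)-\tfrac12|\bar Tz-T_\nu z|^2+g_\nu(\bar Tz),
\]
and $\Phi_*=\frac12\E\int|\bar T-T_{\bnu}|^2d\rho$. Every coupling of $\mu$ and $\nu$ comes from a coupling of $\mu$ and $\rho$, and $\bar T$ preserves each cell. It follows that
\begin{equation}\label{eq:identity}
\Phi(\mu)=\Phi_*+\frac{\bar a}{2^{K+1}}\big(\mu(R)-\rho(R)\big)+\E\Big[\inf_\pi\int\Gamma_{\bnu}\,d\pi\Big],
\end{equation}
where $\pi$ ranges over the couplings of $\mu$ and $\rho$.

Let $z$ lie in a tube of $e$ with functions $Q,\bar Q,S,G$. We discard the $\rho$-null set of $z$ for which $z_\pa$ is a jump point. If $x$ is in the sleeve of $e$ or in the same tube as $z$, then
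\begin{align}
\Gamma_\nu(x,z)={}&\Big[\tfrac12|x_\perp-z_\perp|^2-(G_x-G)(x_\pa)\Big]+\int_{\bar Q(z_\pa)}^{x_\pa}\big(S(u)-Q(z_\pa)\big)\,du\nonumber\\
&-\zeta\big(\one_{\{x_\pa\ge20\}}-\one_{\{z_\pa\ge20\}}\big).\label{eq:Gamma}
\end{align}

\medskip\noindent\textbf{Step 3: a lower bound on $\Phi$.}
We claim that $\Gamma_\nu\ge0$. We also claim that for each $x\in N$ there is a type such that $\Gamma_\nu(x,\cdot)\ge10^{-4}$ for all $\nu$ of that type.

Since $|\bar Tz-T_\nu z|\le1/2$, we have $\Gamma_\nu(x,z)\ge2-\frac18-\frac23\ge1$ when $|x-T_\nu z|\ge2$. Assume now that $|x-T_\nu z|<2$.

Suppose first that $z$ is in the reservoir, or that $(z_1,z_2)\in40v+[-5,5]^2$ for some $v$. Then $T_\nu z=\bar Tz=z$ and $g_\nu(x)=g_\nu(z)$, so $\Gamma_\nu(x,z)\ge0$. In this case $x\notin N$.

Otherwise $z$ is in a tube of an edge $e$, with $5<z_\pa<35$, and $x$ is in the sleeve of $e$, so \eqref{eq:Gamma} applies. If $x$ is assigned to a tube other than that of $z$, then $|x_\perp-z_\perp|\ge h/4$. Hence the bracket is nonnegative, by \eqref{eq:tubes}. The integral is nonnegative because $S$ is nondecreasing. If $e$ is intact for $\nu$, then $\zeta=0$ and $\Gamma_\nu(x,z)\ge0$.

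Suppose that $e$ is cut for $\nu$, and let $\beta\ge1/6$ be the probability that $e$ is cut. Then $\bar Q$ skips the interval $|u-20|<\beta/10$, on which $S(u)=20+(u-20)/\beta$. Take $z_\pa<20$, the other case being symmetric. Then $Q(z_\pa)\le20-\frac1{10}$ and $\bar Q(z_\pa)\le20-\frac\beta{10}$. If $x_\pa<20-\frac1{120}$, the last term of \eqref{eq:Gamma} vanishes. If $x_\pa\ge20-\frac1{120}$, the integral is at least
\[
\int_{-\beta/10}^{-\beta/20}\Big(\frac u\beta+\frac1{10}\Big)du=\frac\beta{800}\ge\frac1{4800},
\]
so $\Gamma_\nu(x,z)\ge\frac1{4800}-4b\ge10^{-4}$. This proves the first claim.

Let $x\in N$. If $x$ is in no sleeve, the above shows that $\Gamma_\nu(x,\cdot)\ge1$ for every $\nu$. If $x$ is in the sleeve of $e$, then $|x_\pa-20|\le\frac1{120}$ and $e$ has exactly one end in $A_K$. Any type for which $e$ is cut then satisfies the second claim.

Each type has probability at least $1/6$, so \eqref{eq:identity} gives, for every $\mu$,
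\begin{equation}\label{eq:below}
\Phi(\mu)\ge\Phi_*+\frac{\bar a}{2^{K+1}}\big(\mu(R)-\rho(R)\big)+\frac{10^{-4}}6\,\mu(N).
\end{equation}

\medskip\noindent\textbf{Step 4: a competitor.}
Let $t\in\R$, put $\Delta=2^{d+K+4}|t|$, and assume that
\begin{equation}\label{eq:tcond}
\Delta\le1/2,\qquad2^{d+1}|t|<\tau b/L .
\end{equation}
Let $\lambda_v$ be the uniform probability measure on $40v+I^d$, which has density $2^d$. Set $\rho^t=\rho+t\sum_v\xi(v)\lambda_v$, so that $0\le\rho^t\le2\rho$.

Fix a type $i$. Since $\xi$ sums to zero on the components of $(V,E_i)$, a spanning forest provides numbers $j_i(e)$, $e\in E_i$, with
\[
\sum_{e=(v,w)\in E_i}j_i(e)\,(\one_{\{w\}}-\one_{\{v\}})=\xi,\qquad|j_i(e)|\le\|\xi\|_1\le2^{K+3}.
\]
Summing over $A_0$ shows that $j_0(e_0)=1$.

Let $m_e$ be one quarter of Lebesgue measure on the union of the tubes of $e$. A point belongs to the tubes of at most four edges, so $\sum_em_e\le\rho$. For each $e=(v,w)\in E_i$, transport $m_e$ onto the nonnegative measure $m_e+tj_i(e)(\lambda_w-\lambda_v)$, monotonically along the lines $x_\perp=\text{const}$. The marginal of $m_e$ in $x_\pa$ has density $2^{-d-1}$, and its distribution function changes by at most $|tj_i(e)|$. Hence points move by at most $2^{d+1}|tj_i(e)|\le\Delta$. Leaving the rest of $\rho$ in place, we obtain a coupling $(Z_i,Z')$ of $\rho$ and $\rho^t$. Either $Z_i=Z'$, or both points lie on one axial line of a tube of an edge of $E_i$. We glue the four couplings along $Z'$.

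Call $(Z_0,Z')$ \emph{exceptional} if both points lie in a tube of $e_0$ and the segment $[Z_{0,\pa},Z'_\pa]$ contains a point $z_0+b(\frac12\pm\tau\cos(2\pi j/L))$, where $z_0$ is the left end of a slot and $j\in\Z$. These points include all the jumps of profiles of type $0$ in this tube. By \eqref{eq:theta} and \eqref{eq:tcond}, an exceptional segment lies inside a slot and avoids its midpoint, so $Q^\circ$ does not jump on it. Put $X=\bar TZ_0$ in the exceptional case and $X=\bar TZ'$ otherwise. Let $\mu^t$ be the distribution of $X$. Since $X$ and $Z'$ always lie in the same cell, \eqref{eq:xi} gives $\mu^t(R)-\rho(R)=2^Kt$.

For $\nu$ of type $i$, we use the coupling $(X,Z_i)$ in \eqref{eq:identity}. Let $z,z'$ lie on one axial line of a tube, and assume that the edge is intact for $\nu$ or that both points are on the same side of $20$. Then \eqref{eq:Gamma} gives
\begin{equation}\label{eq:area}
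\Gamma_\nu(\bar Tz',z)\le|Q(z'_\pa)-Q(z_\pa)|\;|\bar Q(z'_\pa)-\bar Q(z_\pa)| .
\end{equation}
In the non-exceptional case, we apply this with $(z,z')=(Z_i,Z')$ whenever $Z_i\ne Z'$. The edge is intact, and $Q$ has no jump between the two points. In the exceptional case, $\Gamma_\nu(X,Z_0)=0$ for type $0$. For $i\ge1$ we then have $Z_i=Z'$, because $e_0\notin E_i$, and we apply \eqref{eq:area} with $(z,z')=(Z',Z_0)$ and $Q=Q^\circ$.

In each case $Q$ is $2$-Lipschitz between the two points. Therefore
\[
\Gamma_\nu(X,Z_i)\le\sum_{\text{tubes containing }Z'}2\Delta\big(\bar Q(Z'_\pa+\Delta)-\bar Q(Z'_\pa-\Delta)\big).
\]
The integral of $\bar Q(u+\Delta)-\bar Q(u-\Delta)$ over $[-\frac12,\frac{81}2]$ equals $82\Delta$. The tubes of an edge have total cross-section at most $1$, and there are at most $16(K+1)$ edges. Integrating against $\rho^t\le2\rho$, we conclude that
\begin{equation}\label{eq:above}
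\Phi(\mu^t)\le\Phi_*+\tfrac12\bar at+C_1(K+1)4^Kt^2,
\end{equation}
where $C_1$ depends only on $d$.

\medskip\noindent\textbf{Step 5: conclusion.}
Take $t=-c_1\bar a/((K+1)4^K)$, with $c_1>0$ small and depending only on $d$. By \eqref{eq:abar}, the conditions \eqref{eq:tcond} hold, and \eqref{eq:above} gives $\Phi(\nu_0)\le\Phi(\mu^t)\le\Phi_*-|\bar at|/4$. Insert this in \eqref{eq:below} and divide by $2^{-K-1}|\bar a|$, which is at most $10^{-4}/6$. We obtain
\[
\sgn(\bar\sigma)\big(\nu_0(R)-\rho(R)\big)+\nu_0(N)\le-\delta,\qquad
\delta=2^{K-1}|t|=\frac{c_1|\bar\sigma|\,h\,2^{-K}}{200L^2(K+1)} .
\]
For the two random measures of the proposition, this gives
\[
\nu_0^+(R\cup N)\le\rho(R)-\delta,\qquad\nu_0^-(R\setminus N)\ge\rho(R)+\delta .
\]
Any coupling of $\nu_0^-$ and $\nu_0^+$ must therefore move a mass $2\delta$ from $R\setminus N$ to the complement of $R\cup N$, hence over a distance at least $1/60$. The rescaling to $\Omega$ multiplies $W_q^q$ by $r^{d+q}/2$, which completes the proof.\qed

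\subsection{Proof of Proposition \ref{prop:tv}}\label{sec:prooftv}

Here a block is regarded as a subset of its tube. The mass of each block, and the measure outside the blocks, depend neither on the sign nor on the shifts. We condition on the block containing each observation, and on the positions of the observations outside the blocks. This information has the same law under $P_+$ and $P_-$. Given it, the positions in different blocks are independent, because the shifts are independent.

Consider a block containing $m$ observations $x_1,\dots,x_m$. Let $j_l$ be the slot of $x_l$, and let $\chi_l$ be the value of $\chi$ at the relative position of $x_l$ in its slot. Take as reference law the one in which all $\theta_j$ are zero. With respect to it, the joint density of the observations is the mean over $\omega$ of
\[
\prod_{l=1}^m\big(1+\tau\chi_l\cos(\omega+2\pi j_l/L)\big)
=\sum_{\mathcal S\subset\{1,\dots,m\}}\tau^{|\mathcal S|}\prod_{l\in\mathcal S}\chi_l\prod_{l\in\mathcal S}\cos(\omega+2\pi j_l/L).
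\]
Here $\omega$ is uniform modulo $2\pi$ on $\frac{2\pi}L\Z$ under $P_+$, and on $\pi+\frac{2\pi}L\Z$ under $P_-$. A trigonometric polynomial of degree less than $L$ has the same mean over these two sets. So the terms with $|\mathcal S|<L$ cancel in the difference of the two densities, and $P_+=P_-$ if $L>p$.

Under the reference law the observations are independent, and $\chi_l$ has mean $0$ and variance $8$ given $j_l$. The remaining terms are therefore orthogonal, and the squared $L^2$ norm of the difference is at most $4\sum_{k\ge L}\binom mk(8\tau^2)^k$. The number $m$ is binomial, with $p$ trials and success probability at most $h^d$. Hence $\E\binom mk\le(ph^d)^k$. By assumption, $8\tau^2ph^d\le1/8$. The expected total variation distance in one block is thus at most
\[
\frac12\Big(4\sum_{k\ge L}8^{-k}\Big)^{1/2}\le2^{-L}.
\]
Summing over the $H^d$ blocks completes the proof.\qed

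\subsection{Proof of Theorems \ref{theo:lower} and \ref{theo:fixed}}

The upper bounds follow from Theorem \ref{theo:upper} and \eqref{eq:WqW1}. Each lower bound is an application of Lemma \ref{lem:lecam} and Proposition \ref{prop:sep}. We call $L$ admissible if $L\ge10^5$ and $L\equiv1\pmod4$.

\medskip\noindent\textbf{The term in $p$.}
If $d\ge4$, take $K=0$ and $H=\lceil p^{1/d}\rceil$. If $d\le3$, take $H=1$ and the least $K$ with $16^K\ge p$. In both cases
\[
ph^d\le16^K,\qquad H^d\le2^dp,\qquad h\,2^{-K}\ge\tfrac12p^{-1/\max(d,4)} .
\]
Let $L$ be the least admissible integer with $2^L\ge2^{d+1}np$, so that $L\le C\log(2np)$. Compare the two laws (U) with $\bar\sigma=\pm1$. The data of one unit have law $\frac12P_\pm+\frac12P$, where $P$ does not depend on the sign. By Proposition \ref{prop:tv}, the laws of the full data are at total variation distance at most $nH^d2^{-L}\le1/2$. Proposition \ref{prop:sep} gives the stated bound, since $K+1\le C\log(2p)$.

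Taking instead $H=1$, $K=0$ and the least admissible $L>p$ makes the two laws of the data equal. This gives the bound $cp^{-2}$.

\medskip\noindent\textbf{The term in $n$.}
Take $H=1$, $K=0$ and $L=10^5+1$, and compare the laws (U) with $\bar\sigma=\pm\eta$, where $\eta=1/(4\sqrt n)$. Even if the types, signs and shifts of all units are revealed, the Kullback divergence is
\[
\frac{n\eta}2\log\frac{1+\eta}{1-\eta}\le2n\eta^2=\frac18 .
\]
By Pinsker's inequality the total variation distance is at most $1/4$. Proposition \ref{prop:sep} gives a separation $cn^{-1/2}$. The larger of the bounds in $n$ and in $p$ is at least half their sum, which proves Theorem \ref{theo:lower}.

\medskip\noindent\textbf{Fixed measures.}
When $K=0$, types $1,2,3$ give one and the same measure. Let $\nu_2$ be this measure and let $\nu_1$ be of type $0$. Their barycenter is that of a law (D). Take $H=\lceil p^{1/d}\rceil$, and $L$ as in the bound in $p$ with $n=1$. Under the two priors, $\nu_1$ has sign $\pm1$ and iid uniform shifts. Proposition \ref{prop:tv} bounds the total variation distance by $1/2$, and Proposition \ref{prop:sep} applies to every pair of realizations. This gives the bound on $\RR_q^{(2)}(p)$.

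For $k=6$, take three copies of one measure of type $0$, together with the measures of types $1,2,3$. Their barycenter is again that of a law (D). The same argument applies with $H=1$, the least $K$ such that $16^K\ge3p$, and $3p$ in place of $p$.\qed

\subsection{Proof of Theorem \ref{theo:smooth}}

We use the laws (U) with $\bar\sigma=\pm1$, $H=1$ and $\gamma=1/4$, and we smooth the construction. Constants may now depend on $s$.

\medskip\noindent\textbf{The smooth construction.}
Replace $\one_D$ by the indicator of the $1/8$-neighbourhood of $D$ in sup norm, convolved with a smooth probability density supported in $[-\frac18,\frac18]^d$. The new density equals $1$ on $D$. Along each edge, for $1\le x_\pa\le39$, it depends only on $x_\perp$ and vanishes outside $[-\frac12,\frac12]^{d-1}$. The maps $T_\nu$ act on this enlarged tube, while the measures $m_e$ and $\lambda_v$ are unchanged. Put a fixed smooth bump, suitably scaled, in the reservoir, so that $\rho$ has total mass $2r^{-d}(rb)^{-s}$.

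Choose a probability density $f_0\in C^s([0,1])$ that is symmetric about $1/2$ and equal to $1$ near $0$ and $1$. We require it to vanish exactly on $[\frac25,\frac35]$, and to be comparable near this interval to the $(s+1)$-th power of the distance to it. Choose a smooth $\chi$, odd about $1/2$, nonnegative on $[0,\frac12]$ and supported in $(0,\frac15)\cup(\frac45,1)$, with $\int_0^{1/2}f_0\chi=1$. Put $f_\theta=f_0(1+\theta\chi)$, and take $K$ large enough that $\tau\|\chi\|_\infty\le1/2$. The function $F_\theta^-$ still jumps from $2/5$ to $3/5$ at the level $1/2+\theta$. On each side of this level it is H\"older continuous with exponent $1/(s+2)$, uniformly in $\theta$.

On the network, the densities have $C^s$ norm at most $Cb^{-s}$. After the homothety and normalization to unit mass, we thus obtain elements of $\DD_M^s$, with $M$ depending only on $d$ and $s$. The explicit form of $f_\theta$ was used at three further places, which we now revisit.

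\medskip\noindent\textbf{The function $J$ in Step 1.}
Let $F_0$ be the distribution function of $f_0$. For $\theta\ne0$ we have $J(\theta)=\int_0^1\big(F_\theta^-(F_0(x))-x\big)dx$. This function is odd and nonincreasing, and it tends to $\frac15(\frac25-\frac12)=-\frac1{50}$ as $\theta\downarrow0$. Thus
\[
J(\theta)=-\sgn(\theta)\big(\tfrac1{50}+\omega(|\theta|)\big),
\]
with $\omega$ nondecreasing and $\omega(0+)=0$. For every $x>0$, the numbers of indices $j$ with $\theta_j>x$ and with $\theta_j<-x$ differ by at most one, since they count equally spaced points in two arcs of equal length. The same holds with non-strict inequalities. Integrating over the level sets of $\omega$ gives $|\sum_j\sgn(\theta_j)\,\omega(|\theta_j|)|\le\omega(\tau)$, which is at most $1/100$ for $K$ large.

So $\sum_jJ(\theta_j)=-\sigma\vartheta$, where $\vartheta\in[\frac1{100},\frac3{100}]$ does not depend on the shift. Steps 1--3 then hold with $\bar a=\bar\sigma\vartheta/(2L^2)$.

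\medskip\noindent\textbf{The Lipschitz bound in Step 4.}
On intact edges other than $e_0$, the profiles are the identity. On $e_0$, points move by at most $2^{d+1}|t|$, so the first factor in \eqref{eq:area} is at most $C|t|^{1/(s+2)}$, and the integral of the second is at most $C|t|$. This adds a term $C|t|^{1+1/(s+2)}$ to \eqref{eq:above}. For the choice of $t$ in Step 5, this term is at most $|\bar at|/8$ as soon as $4^K\ge C_2L^{2s+2}$, with $C_2$ large. Step 5 then holds with $\delta/2$ in place of $\delta$. After rescaling, the separation in $W_q^q$ is at least
\begin{equation}\label{eq:smoothsep}
\frac{c\,(rb)^s\,r^{d+q}\,2^{-K}}{L^2(K+1)} .
\end{equation}

\medskip\noindent\textbf{The variance of $\chi$.}
In Section \ref{sec:prooftv}, $\chi_l$ is still centred given $j_l$, and its variance is a constant. Hence $\TV(P_+,P_-)\le2^{-L}$ as soon as $16^K\ge C_2p$, after enlarging $C_2$.

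\medskip
Let $L$ be the least admissible integer with $2^L\ge2n$, and let $K$ be the least integer that satisfies the above conditions. Then $2^K\le Cp^{1/4}L^{s+1}$, and both $L$ and $K+1$ are at most $C\log(2np)$. The theorem follows from \eqref{eq:smoothsep} and Lemma \ref{lem:lecam}.\qed

\end{document}
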